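\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\Neq}{\widetilde{N}}
\newcommand{\ceq}{\widetilde{c}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\hht}{ht}
\DeclareMathOperator{\twht}{twht}
\DeclareMathOperator{\tmd}{tmd}
\DeclareMathOperator{\ord}{ord}

\title[Counting elliptic curves with a cyclic isogeny]
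{Counting elliptic curves with a cyclic $m$-isogeny over $\Q$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Molnar's asymptotics for the number of elliptic curves
over $\Q$ with a cyclic $m$-isogeny, counted by height both up to isomorphism
and up to quadratic twist. One argument treats all the genus $0$ levels in
question, without explicit Weierstrass families, local density computations, or
a Tauberian theorem. At these levels it also lowers the error terms for
isomorphism classes, from $X^{38/291+\epsilon}$ and $X^{1/8+\epsilon}$ to
$X^{1/9+\epsilon}$ and $X^{1/12+\epsilon}$.
\end{abstract}

\maketitle

\section{Introduction}

We describe the counting problem in \S\ref{sec:setup} and state the theorems in
\S\ref{sec:results}. In \S\ref{sec:approach}, we outline the proof and compare
it with the existing one, and \S\ref{sec:contents} is a guide to the rest of
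the paper.

\subsection{Motivation and setup}\label{sec:setup}

How many elliptic curves over $\Q$ of bounded height have a cyclic isogeny of
degree $m$? Molnar's thesis \cite{Molnar} answers this question, with a
power-saving error, for every $m>5$. The main difficulty arises when $X_0(m)$
has elliptic points, since the Weierstrass models supplied by a
parameterization of $X_0(m)$ can then be arbitrarily far from minimal. The
thesis meets this difficulty with separate arguments for $m=7$, for $m=10,25$,
and for $m=13$. We show that the convergence of one series suffices for all of
them.

Write $H(A,B):=\max(4|A|^3,27B^2)$. Let $\mathscr E$ be the set of elliptic
curves $E:y^2=x^3+Ax+B$ with $A,B\in\Z$ such that no prime $p$ has both
$p^4\mid A$ and $p^6\mid B$. These \defi{minimal} models represent the
$\Q$-isomorphism classes, and $\hht(E):=H(A,B)$ is the \defi{height}. The
\defi{twist class} of $E$ consists of the curves with coefficients
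$(c^2A,c^3B)$ for $c\in\Q^\times$. The least height in the class is the
\defi{twist height} $\twht(E)$.

We call a subgroup of $E(\overline\Q)$ \defi{rational} if it is Galois stable,
and we let $r_m(E)$ be the number of rational cyclic subgroups of order $m$.
This is the number of cyclic $m$-isogenies over $\Q$ from $E$ to curves in
$\mathscr E$, taken up to sign, and it depends only on the twist class. Put
\[
\Neq_m(X):=\sum_{E\in\mathscr E,\ \hht(E)\le X}r_m(E),\qquad
N_m(X):=\#\{E\in\mathscr E:\hht(E)\le X,\ r_m(E)>0\}.
\]
Define $\Neq^\tw_m(X)$ and $N^\tw_m(X)$ in the same way, using twist classes
and twist height. Throughout, $\epsilon>0$ is arbitrarily small, and implied
constants may depend on $m$ and on fixed exponents such as $\epsilon$.

\subsection{Results}\label{sec:results}

In this section, we state the four theorems of \cite[\S1.2]{Molnar}, with the
error terms that our proof gives. All comparisons are with the corrected
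edition of that thesis.

\subsubsection*{Main results}

\begin{theorem}\label{thm:log}
For $m\in\{6,7,8,9\}$ and $X\ge1$, we have
\begin{align*}
\Neq_m(X)&=\ceq_mX^{1/6}\log X+\ceq_m'X^{1/6}+O(X^{1/9+\epsilon}),\\
N_m(X)&=c_mX^{1/6}\log X+c_m'X^{1/6}+O(X^{1/9+\epsilon}),
\end{align*}
with effectively computable constants $\ceq_m,c_m>0$ and $\ceq_m',c_m'\in\R$.
\end{theorem}

\begin{theorem}\label{thm:nolog}
For $m\in\{10,12,13,16,18,25\}$ and $X\ge1$, we have
\[
\Neq_m(X)=\ceq_mX^{1/6}+O(X^{1/12+\epsilon}),\qquad
N_m(X)=c_mX^{1/6}+O(X^{1/12+\epsilon}),
\]
with effectively computable constants $\ceq_m,c_m>0$.
\end{theorem}

The corresponding errors in \cite{Molnar} are $O(X^{38/291+\epsilon})$ and
$O(X^{1/8+\epsilon})$. The exponent $1/12$ is the one predicted for
$m=10,13,25$ in \cite[\S5.4, \S6.4]{Molnar}.

\begin{theorem}\label{thm:genus}
For $m\in\{11,14,15,17,19,21,27,37,43,67,163\}$, we have
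\[
\Neq_m(X)=N_m(X)=c_mX^{1/6}+o(X^{1/12}),
\]
with an effectively computable constant $c_m>0$. Under the Riemann hypothesis,
the error is $O(X^{11/210+\epsilon})$ for $X\ge1$.
\end{theorem}

\subsubsection*{Twist results}

Let $\calM:=\{4,6,7,8,9,10,12,13,16,18,25\}$.

\begin{theorem}\label{thm:twist}
For $m\in\calM\cup\{1\}$ and $X\ge1$, we have
\[
\Neq^\tw_m(X)=\ceq^{\,\tw}_mX^{1/d(m)}+O(X^{1/e(m)+\epsilon}),\qquad
N^\tw_m(X)=c^\tw_mX^{1/d(m)}+O(X^{1/e(m)+\epsilon}),
\]
with $d(m)$ and $e(m)$ as in Table~\ref{table}. The constants are positive and
effectively computable, and $\ceq^{\,\tw}_m=\delta_mc^\tw_m$, where
$\delta_m:=2$ if $4\mid m$ and $\delta_m:=1$ otherwise.
\end{theorem}

These exponents agree with Molnar's, except that $e(13)=14$ improves on $51/4$.

\begin{table}[ht]
\[
\begin{array}{c|cccccccccccc}
m&1&4&6&7&8&9&10&12&13&16&18&25\\ \hline\hline
d(m)&6/5&3&6&6&6&6&12&12&12&12&18&18\\
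e(m)&2&6&12&12&12&12&18&24&14&24&36&30\\ \hline
\psi&&6&12&8&12&12&18&24&14&24&36&30\\
\nu_3&&0&0&2&0&0&0&0&2&0&0&0\\
\nu_2&&0&0&0&0&0&2&0&2&0&0&2\\
\beta&&3&3&2&3&3&1&3&2/3&3&3&1
\end{array}
\]
\caption{The exponents, and the data used in the proof. For $m\in\calM$, one
has $2d=\psi+2\nu_3+3\nu_2$ and $e=\min(2d,(\beta+1)d-6)>d$.}\label{table}
\end{table}

\subsection{Our approach}\label{sec:approach}

In this section, we sketch the proof for $m\in\calM$. We keep the plan of
Molnar--Voight \cite{MV}: count twist classes by M\"obius inversion over the
divisors $n$ of the defect, which measures how far a model is from having least
height in its twist class, and then sum over twists. The steps are as follows.

\begin{enumerate}
\item We read off the shape of a Weierstrass family from the ramification of
$j:X_0(m)\to\mathbb P^1$ (Lemma~\ref{lem:family}). We use only the degree
$\psi$ of $j$ and the numbers $\nu_2,\nu_3$ of elliptic points.

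\item We write the condition that $n$ divides the defect as a signed sum of
$O(n^\epsilon)$ lattice conditions (Lemma~\ref{lem:cover}). The argument is the
same at every prime, and we never determine the lattices or their indices. This
replaces the Hensel lifting and the computations at bad primes in
\cite[Chapters 4--7]{Molnar}.

\item We count points in each lattice with an error that decays once the
shortest vector leaves the region (Lemma~\ref{lem:lattice}). The divisor bound
shows that these errors are summable over \emph{all} $n$
(Lemma~\ref{lem:sum}). This is the main simplification. The sieve needs no
truncation, tail estimate, or unique factorization in quadratic orders, and
$m=13$ is treated along with the other levels.

\item A curve with $r_m(E)>\delta_m$ is isogenous to a curve with a cyclic
$mp$-isogeny for some prime $p\mid m$ (Lemma~\ref{lem:several}), so such curves
are rare. This replaces the table of modular curves for pairs of isogenies, the
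classification of isogeny graphs, and Faltings's theorem.

\item We sum over twists directly, using the hyperbola method when $d(m)=6$.
This replaces the height zeta functions, their vertical growth estimates, and
Landau's Tauberian theorem.
\end{enumerate}

The only deep input at the genus $0$ levels is the Mazur--Kenku theorem, used in
step (4); the thesis relies on it too. Our deduction of Theorem~\ref{thm:genus}
from known counts of squarefree integers is Molnar's, apart from the proof that
$\Neq_m=N_m$.

\subsection{Contents}\label{sec:contents}

Section~\ref{sec:history} reviews earlier work, and Section~\ref{sec:prelim}
gathers the geometric and analytic preliminaries. We prove
Theorems~\ref{thm:twist}, \ref{thm:nolog}, and~\ref{thm:log} in
Section~\ref{sec:zero}, and Theorem~\ref{thm:genus} in
Section~\ref{sec:nonzero}.

\section{Historical background}\label{sec:history}

In this section, we recall previous results and identify the ideas that we
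borrow.

\subsection{Previous results}

Harron and Snowden \cite{HS} counted elliptic curves with prescribed torsion,
which settles $m=2$, and Cullinan, Kenney, and Voight \cite{CKV} extended their
method to many other level structures. The case $m=3$ is due to Pizzo,
Pomerance, and Voight \cite{PPV}, and $m=4$ to Pomerance and Schaefer
\cite{PS}. Boggess and Sankar \cite{BS} and Phillips \cite{Phillips} studied
further levels, excluding $7$, $10$, $13$, and $25$. Molnar and Voight
\cite{MV} treated $m=7$, and Molnar \cite{Molnar} then treated all $m>5$.

Since then, Arango-Pi\~neros, Han, Padurariu, and Park \cite{AHPP} have found
the asymptotic for $m=5$. Darda and Han \cite{DH} have shown that the genus $0$
counts agree with the stacky Batyrev--Manin conjecture, taking the counts for
$m>5$ from \cite{Molnar,MV}. We know of no proof of the full statements in
\cite[\S1.2]{Molnar} other than the original one.

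\subsection{Previous methods}

Besides the plan of \cite{MV}, we take from \cite{Molnar} the observation that
elliptic points are responsible for the unbounded defect. The hyperbola method
is proposed, though not carried out, in \cite[\S3.5, \S4.4]{Molnar}.

Sorting the solutions of a congruence into lattices according to the
$p$-adically smallest linear factor is a device from the theory of Thue
equations; see Bombieri--Schmidt \cite{BoS}, Stewart \cite{Stewart}, and
Thunder \cite{Thunder}. Bounding a sum over lattices by summing instead over
their shortest vectors is familiar from Daniel's work on divisor sums
\cite{Daniel}. Finally, splicing two independent isogenies into a longer one is
classical; it is used by Kenku \cite{Kenku} and, for $m=7$, in \cite{MV}.

\section{Technical preliminaries}\label{sec:prelim}

We discuss heights in \S\ref{sec:heights} and isogenies in
\S\S\ref{sec:param}--\ref{sec:several}. In
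\S\S\ref{sec:lattices}--\ref{sec:analytic}, we record the estimates that we
need for lattice points and squarefree integers.

\subsection{Heights and defects}\label{sec:heights}

The \defi{twist minimality defect} $\tmd(A,B)$ of a nonzero pair of integers is
the largest $n$ with $n^2\mid A$ and $n^3\mid B$; every $n$ with this property
divides it. Each twist class has exactly one model $(A,B)$ with defect $1$ and
$B\ge0$. Its integral models are $(c^2A,c^3B)$ with $c\in\Z\smallsetminus\{0\}$.
Such a model has defect $|c|$, and it is minimal exactly when $c$ is
squarefree. Hence $\twht=H/\tmd^6$ on every integral model.

Let $S(y)$ be the number of squarefree integers in $[1,y]$. By the above, the
number of curves of $\mathscr E$ with height at most $X$ in the twist class of
$E$ is
\begin{equation}\label{eq:twists}
2S\bigl((X/\twht(E))^{1/6}\bigr),
\end{equation}
except that the factor $2$ is omitted when $j(E)=1728$, that is, when $B=0$.

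\subsection{Parameterizing cyclic isogenies}\label{sec:param}

In this section, we reduce the count of twist classes to a problem about binary
forms. We use the following standard facts \cite{DR,DS}. The curve $X_0(m)$ is
defined over $\Q$, and its noncuspidal points correspond, Galois equivariantly,
to isomorphism classes of pairs $(E,C)$ with $C$ cyclic of order $m$. The map
$j$ has degree $\psi=m\prod_{p\mid m}(1+1/p)$. The points above $j=0$ have
ramification index $3$, apart from $\nu_3$ unramified points, and the points
above $j=1728$ have index $2$, apart from $\nu_2$ unramified points. These
exceptions are the \defi{elliptic points}, the pairs with an automorphism other
than $\pm1$. For $m\in\calM$, we have $X_0(m)\simeq\mathbb P^1$ over $\Q$, and
$\nu_2,\nu_3$ are as in Table~\ref{table} \cite[Corollary 3.7.2]{DS}.

\begin{theorem}[Mazur \cite{Mazur}, Kenku \cite{Kenku}]\label{thm:MK}
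If $r_m(E)>0$ for some $E/\Q$, then $m\le19$ or
$m\in\{21,25,27,37,43,67,163\}$. For each $m$ in Theorem~\ref{thm:genus}, the
twist classes with $r_m(E)>0$ form a finite, nonempty, explicitly known set.
\end{theorem}

Fix $m\in\calM$ and write $d=d(m)$. In coordinates $(a:b)$ on $X_0(m)$, write
$j=J_0/J_\infty$ with coprime integral forms of degree $\psi$, and put
$J_1:=J_0-1728J_\infty$. The ramification of $j$ and Gauss's lemma give
factorizations in $\Z[a,b]$,
\[
J_0=PF^3,\qquad J_1=QG^2,\qquad \deg P=\nu_3,\quad\deg Q=\nu_2,
\]
where $P$ and $Q$ vanish exactly at the elliptic points above $0$ and $1728$.
Define the forms $A:=-3PQF$ and $B:=2PQ^2G$, of degrees $2d/3$ and $d$. Then
\begin{equation}\label{eq:AB}
A^3=-27P^2Q^3J_0,\qquad B^2=4P^2Q^3J_1.
\end{equation}
We abbreviate $H(v):=H(A(v),B(v))$ and $D(v):=\tmd(A(v),B(v))$, and we write
$\norm v$ for the Euclidean length of $v=(a,b)$.

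\begin{lemma}\label{lem:family}
For $m\in\calM$, the following hold.
\begin{enumerate}
\item[(a)] Each of $P,Q$ is a nonzero constant or a definite quadratic form,
and $H(v)\asymp\norm v^{2d}$ on $\R^2$.
\item[(b)] At most $2\psi$ twist classes with $j\in\{0,1728\}$ have $r_m>0$.
\item[(c)] We have
$\Neq^\tw_m(X)=\frac12\#\{v\in\Z^2\text{ primitive}:H(v)\le D(v)^6X\}+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An elliptic point is a pair $(\C/\Z[\xi],C)$, where $\xi$ is a root of unity of
order $3$ or $4$ and every automorphism of the curve preserves $C$. If the
point is real, then $\overline C=C$. Conjugation and multiplication by $\xi$
then commute on the cyclic group $C$, so $C$ is killed by
$\xi-\bar\xi\in\{\pm\sqrt{-3},\pm2\sqrt{-1}\}$. This forces $m\le3$. Thus no
elliptic point is real, which proves the claim about $P$ and $Q$. Since $J_0$
and $J_1$ are coprime, \eqref{eq:AB} shows that $H(v)>0$ for real $v\ne0$, and
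homogeneity gives (a).

Suppose two pairs defined over $\Q$ give the same point of $X_0(m)$, by an
isomorphism $(x,y)\mapsto(u^2x,u^3y)$. This point is not elliptic, so the
isomorphism agrees with its Galois conjugates up to sign. Hence $u^2\in\Q$, and
the two curves lie in one twist class. This gives (b).

Each rational $j_0\ne0,1728$ belongs to exactly one twist class $E$. As $E$ has
only the automorphisms $\pm1$, there are exactly $r_m(E)$ rational points above
$j_0$. Each is given by two primitive vectors $\pm v$, and by \eqref{eq:AB} the
curve $y^2=x^3+A(v)x+B(v)$ has invariant $J_0(v)/J_\infty(v)=j_0$. So
$\twht(E)=H(v)/D(v)^6$. By (b), the values $j=0,1728,\infty$ contribute $O(1)$
to either side of (c).
\end{proof}

\subsection{Curves with several cyclic isogenies}\label{sec:several}

In this section, we compare curves equipped with an isogeny to curves admitting
one.

\begin{lemma}\label{lem:several}
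Let $m\ge2$. There is an effective $C_m>0$ such that
\[
0\le\Neq^\tw_m(X)-\delta_mN^\tw_m(X)\ll\sum_{p\mid m}N^\tw_{mp}(C_mX).
\]
\end{lemma}

\begin{proof}
Suppose $r_m(E)>0$. We claim that $r_m(E)\ge\delta_m$, and that if
$r_m(E)>\delta_m$, then $r_{mp}(E/C)>0$ for some prime $p\mid m$ and some
rational subgroup $C\subseteq E[m]$. Both $r_m$ and $\delta_m$ are
multiplicative in $m$, and an isogeny of $p$-power degree is an isomorphism on
torsion prime to $p$. So it suffices to prove the claim when $m$ is a power of
$p$.

Fix a rational cyclic subgroup $C$ of order $m$. If $4\mid m$, exactly one
other cyclic subgroup of order $m$ contains $2C$, so it too is rational. This
gives $\delta_m$ subgroups. Suppose $C'$ is a further one. Let $K:=C\cap C'$
have order $p^a$, and write $m=p^{a+b}$ with $b\ge1$. The curve $E':=E/K$ has
rational cyclic subgroups
\[
C/K,\qquad C'/K,\qquad E[p^a]/K
\]
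of orders $p^b,p^b,p^a$, any two of which meet trivially. In particular,
$E'[p^b]=C/K\oplus C'/K$.

If $b\le a$, the third subgroup contains the graph of a Galois isomorphism
$C/K\simeq C'/K$. Complex conjugation then acts on $E'[p^b]$ as a scalar with
square $1$, hence with determinant $1$. By the Weil pairing its determinant is
$-1$, so $p^b=2$. But then $4\mid m$ and $2C=K\subseteq C'$, contrary to the
choice of $C'$. Hence $b>a$, that is, $mp\mid p^{2b}$. Choose a basis $T,T'$ of
$E'[p^{2b}]$ with $C/K=\langle p^bT\rangle$ and $C'/K=\langle p^bT'\rangle$.
The rational subgroup $[p^b]^{-1}(C'/K)=\langle p^bT,T'\rangle$ has cyclic image
of order $p^{2b}$ in $E'/\langle p^bT\rangle=E/C$. This proves the claim.

Next we compare heights. Let $(A,B)$ be a model of $E$ with defect $1$. By
V\'elu's formulas \cite{Velu}, $E/C$ has a model with the rational coefficients
\[
A'=A-5\sum(3x^2+A),\qquad B'=B-7\sum(5x^3+3Ax+2B),
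\]
where the sums run over the nonzero points $(x,y)\in C$. Each $x$ is a root of
the square of the $m$th division polynomial. This square lies in $\Z[x,A,B]$,
has leading term $m^2x^{m^2-1}$, and is homogeneous for the weights $1,2,3$
\cite[Exercise 3.7]{Silverman}. So $m^2x$ is an algebraic integer and
$|x|\ll H(A,B)^{1/6}$. Thus $(m^4A',m^6B')$ is an integral model of $E/C$, and
$\twht(E/C)\le C_m\twht(E)$.

Finally, $E$ is a quotient of $E/C$ by a subgroup of its $m$-torsion, so each
twist class $E/C$ arises from $O(1)$ twist classes $E$. Since $r_m(E)\le\psi$,
the lemma follows.
\end{proof}

\subsection{Counting lattice points}\label{sec:lattices}

In this section, we put the Principle of Lipschitz into a form that can be
summed over infinitely many lattices.

\begin{theorem}[Davenport \cite{Davenport}]\label{thm:davenport}
Let $\mathcal R\subseteq\R^2$ be a compact set inside a disc of radius $\rho$.
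Suppose that its projections to the axes, and its intersections with lines
parallel to the axes, each consist of at most $h$ intervals. Then
$\#(\mathcal R\cap\Z^2)=\operatorname{area}(\mathcal R)+O_h(1+\rho)$.
\end{theorem}

For $m\in\calM$, let $V>0$ be the area of $\{v\in\R^2:H(v)\le1\}$.

\begin{lemma}\label{lem:lattice}
Let $L\subseteq\Z^2$ be a lattice of rank $2$ whose shortest nonzero vector has
length $\lambda$, and let $1\le s\le2$. Then $\det L\gg\lambda^2$, and
uniformly in $L$ and in all $X>0$,
\[
\#\{w\in L\smallsetminus\{0\}:H(w)\le X\}
=\frac{VX^{1/d}}{\det L}+O\bigl(X^{s/(2d)}\lambda^{-s}\bigr).
\]
\end{lemma}

\begin{proof}
Put $\rho:=X^{1/(2d)}/\lambda$. A reduced basis $w_1,w_2$ of $L$ satisfies
$\norm{xw_1+yw_2}^2\ge\lambda^2(x^2+y^2)/2$. In the coordinates $(x,y)$, the
region $H\le X$ therefore lies in a disc of radius $O(\rho)$ about $0$. So its
area $VX^{1/d}/\det L$ is $O(\rho^2)$, which gives the first claim. If the
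radius is less than $1$, the count is zero and the error is
$O(\rho^2)=O(\rho^s)$. Otherwise $\rho\gg1$. The region is star-shaped and is
cut out by two polynomial inequalities of degree $2d$, so
Theorem~\ref{thm:davenport} gives the error $O(1+\rho)=O(\rho^s)$.
\end{proof}

\subsection{Analytic ingredients}\label{sec:analytic}

We use the divisor bound $\tau(n)\ll n^\epsilon$. It implies that a fixed
definite integral binary quadratic form represents $n\ne0$ in $O(|n|^\epsilon)$
ways, because an imaginary quadratic field has at most $6\tau(k)$ integers of
norm $k$. We also use the identity
$S(y)=\sum_{f\ge1}\mu(f)\lfloor y/f^2\rfloor$, which gives
\begin{equation}\label{eq:squarefree}
S(y)=y/\zeta(2)+O(y^\sigma)\qquad\text{for all }y>0,\text{ if }1/2<\sigma\le1,
\end{equation}
since $t-\lfloor t\rfloor\le t^\sigma$ for $t>0$. The following refinements are
needed only for Theorem~\ref{thm:genus}.

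\begin{theorem}[Walfisz {\cite[Satz V.6.1]{Walfisz}}, Liu
{\cite[Theorem 1]{Liu}}]\label{thm:WL}
As $y\to\infty$, we have $S(y)=y/\zeta(2)+o(y^{1/2})$. Under the Riemann
hypothesis, the error is $O(y^{11/35+\epsilon})$.
\end{theorem}

\section{Counting elliptic curves when \texorpdfstring{$X_0(m)$}{X0(m)} has
genus zero}\label{sec:zero}

We study the defect in \S\ref{sec:defect}, count twist classes in
\S\ref{sec:twist}, and count isomorphism classes in \S\ref{sec:iso}. Unless we
say otherwise, $m\in\calM$ is fixed, the forms $A,B,P,Q$ are those of
\S\ref{sec:param}, and $d,e,\beta$ are as in Table~\ref{table}.

\subsection{The twist minimality defect}\label{sec:defect}

In this section, we describe divisibility of the defect by means of lattices,
and we show that their shortest vectors are long on average.

Two integral forms that are coprime over $\Q$ generate an ideal of $\Z[a,b]$
containing $R_0a^k$ and $R_0b^k$ for some positive integers $R_0,k$. So we may
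fix an integer $R\ge1$ such that
\begin{equation}\label{eq:R}
\gcd(27J_0(v),4J_1(v))\cdot\gcd(P(v),Q(v))^3\ \text{ divides }\ R
\end{equation}
for all primitive $v$. For \emph{any} nonzero $w\in\Z^2$, let $D_P(w)^3$ be the
largest cube dividing $RP(w)$, and let $D_Q(w)^2$ be the largest square
dividing $RQ(w)$. Put
\[
D^*(w):=D_P(w)D_Q(w),\qquad
\lambda_n:=\min\{\norm w:w\in\Z^2\smallsetminus\{0\},\ n\mid D^*(w)\},
\]
with $\lambda_n=\infty$ if there is no such $w$. Finally, let
\[
\calS_n:=\{v=(a,b)\in\Z^2:\gcd(a,b,n)=1,\ n^2\mid A(v),\ n^3\mid B(v)\}.
\]

\begin{lemma}\label{lem:cover}
The indicator function of $\calS_n$ is a sum of $O(n^\epsilon)$ terms
$\pm\one_L$, where each $L\subseteq\Z^2$ is a lattice of rank $2$ whose nonzero
vectors $w$ all satisfy $n\mid D^*(w)$, and hence $\norm w\ge\lambda_n$.
\end{lemma}

\begin{proof}
It is enough to prove this for a power $q>1$ of a prime $p$, with at most
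$2^{31}$ terms. Multiplying over the prime powers exactly dividing $n$ then
gives at most $\tau(n)^{31}$ terms.

Let $v\in\calS_q$. It is a multiple of a primitive vector by an integer prime
to $p$, so \eqref{eq:R} holds for $v$ at $p$. By \eqref{eq:AB}, $q^6$ divides
$P(v)^2Q(v)^3\gcd(27J_0(v),4J_1(v))$. It follows that $q^6\mid RP(v)^2$ if
$\ord_pQ(v)\le\ord_pP(v)$, and that $q^6\mid RQ(v)^3$ otherwise. Thus
\begin{equation}\label{eq:conditions}
q^2\mid A(v),\qquad q^3\mid B(v),\qquad\text{and}\qquad
\bigl(q^3\mid RP(v)\ \text{ or }\ q^2\mid RQ(v)\bigr).
\end{equation}

Let $\ell_1,\ell_2,\dots$ be the linear factors of $AB$ over a finite extension
of $\Q_p$, each scaled so that its larger coefficient has absolute value $1$.
There are at most $5d/3\le30$ of them. Let $\mathcal T_i$ be the set of
$v\in\calS_q$ such that $|\ell_i(v)|_p\le|\ell_k(v)|_p$ for all $k$. For each
nonempty $\mathcal T_i$, choose $v\in\mathcal T_i$ with $|\ell_i(v)|_p$
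maximal, as we may because the valuation is discrete, and put
\[
L_i':=\{w\in\Z^2:|\ell_i(w)|_p\le|\ell_i(v)|_p\},\qquad L_i:=L_i'+q^3\Z^2.
\]
Then $L_i$ is a lattice of rank $2$ containing $\mathcal T_i$.

We claim that every vector of $L_i$ satisfies \eqref{eq:conditions}. Extend $v$
to a basis $v,u$ of $\Z_p^2$, and let $w=xv+yu\in L_i'$. Both $|y\ell_i(u)|_p$
and $|y\ell_i(v)|_p$ are at most $|\ell_i(v)|_p$, and one of
$\ell_i(u),\ell_i(v)$ is a unit. So $|y|_p\le|\ell_i(v)|_p$, and for every $k$
we obtain
\[
|\ell_k(w)|_p\le\max(|\ell_k(v)|_p,|y|_p)=|\ell_k(v)|_p.
\]
Each of $A,B,P,Q$ is a constant times a product of factors $\ell_k$, so
\eqref{eq:conditions} passes from $v$ to $w$. It depends only on $w$ modulo
$q^3$, and the claim follows.

Consequently $q\mid D^*(w)$ for all nonzero $w\in L_i$, and
$\calS_q=\bigl(\bigcup_iL_i\bigr)\smallsetminus p\Z^2$. Expanding
\[
\one_{\calS_q}=(1-\one_{p\Z^2})\Bigl(1-\prod_i(1-\one_{L_i})\Bigr)
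\]
gives at most $2^{31}$ terms $\pm\one_L$, with each $L$ contained in some
$L_i$.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $2d/e<s\le2$, and put $\rho_n:=n^{3/d}/\lambda_n$. Then
$\sum_{n\ge1}n^\epsilon\rho_n^s<\infty$ for all small $\epsilon>0$.
\end{lemma}

\begin{proof}
We first show that, for every $\eta>0$,
\begin{equation}\label{eq:moment}
\sum_{w\in\Z^2\smallsetminus\{0\}}D^*(w)^\beta\norm w^{-2-\eta}<\infty.
\end{equation}
If $P$ is constant, then so is $D_P$. If $P$ is quadratic, write
$|RP(w)|=t^3k$ with $t=D_P(w)$. Then $\norm w^2\asymp t^3k$, and each pair
$(t,k)$ arises from $O((t^3k)^{\eta/4})$ vectors, so
\[
\sum_{w\ne0}D_P(w)^2\norm w^{-2-\eta}\ll\sum_{t,k\ge1}t^2(t^3k)^{-1-\eta/4}<\infty.
\]
Likewise $D_Q$ is constant, or else writing $|RQ(w)|=t^2k$ gives
$\sum_{w\ne0}D_Q(w)\norm w^{-2-\eta}<\infty$. This proves \eqref{eq:moment}
unless both forms are quadratic. In that case $\beta=2/3$, and we use
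$(D_PD_Q)^{2/3}\le D_P^2+D_Q$.

Group the integers $n$ according to a vector $w$ attaining $\lambda_n$. Each
$w$ occurs at most $\tau(D^*(w))\ll\norm w^{\eta/2}$ times, so
\eqref{eq:moment} gives
\begin{equation}\label{eq:short}
\sum_{n\ge1}n^\beta\lambda_n^{-2-\eta}
\ll\sum_{w\ne0}D^*(w)^\beta\norm w^{-2-\eta/2}<\infty.
\end{equation}
Now for each $n$, either $\rho_n^s\le n^{-1-\eta}$, or else
$\rho_n^{-1}<n^{(1+\eta)/s}$ and
\[
\rho_n^s=\rho_n^{2+\eta}\rho_n^{-(2+\eta-s)}\le n^\theta\lambda_n^{-2-\eta},
\qquad\theta:=\frac{3(2+\eta)}d+\frac{(1+\eta)(2+\eta-s)}s.
\]
As $\eta\to0$, the exponent $\theta$ tends to $6/d+2/s-1$. This limit is less
than $\beta$, because $2d/s<e\le(\beta+1)d-6$. Fix $\eta$ with $\theta<\beta$.
For $\epsilon<\min(\eta,\beta-\theta)$, the lemma follows from
\eqref{eq:short}.
\end{proof}

\subsection{Estimates for twist classes}\label{sec:twist}

In this section, we combine the preceding lemmas to count twist classes.

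We first dispose of effectivity. Each of our counting functions can be
evaluated at a given $X$ by a finite computation with division polynomials, and
all implied constants in Section~\ref{sec:zero} are effective. So each
coefficient in Theorems~\ref{thm:log}, \ref{thm:nolog}, and~\ref{thm:twist} is,
in turn, the limit of a computable sequence with a known rate of convergence.

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Let $m\in\calM$, and fix $s$ with $2d/e<s<2$. Note that $s>1$. For $X>0$, put
\[
M(X;n):=\#\{v\in\Z^2\text{ primitive}:H(v)\le X,\ n\mid D(v)\}.
\]
Multiplication by an integer prime to $n$ does not affect membership in
$\calS_n$, so
\[
M(X;n)=\sum_{\gcd(f,n)=1}\mu(f)\,
\#\{w\in\calS_n\smallsetminus\{0\}:H(w)\le X/f^{2d}\}.
\]
Apply Lemmas~\ref{lem:cover} and~\ref{lem:lattice} to each term. As
$\sum f^{-s}$ converges, we obtain, uniformly in $n$ and $X$,
\begin{equation}\label{eq:M}
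M(X;n)=\kappa_nX^{1/d}+O\bigl(n^\epsilon\lambda_n^{-s}X^{s/(2d)}\bigr),
\qquad\kappa_n\ll n^\epsilon\lambda_n^{-2},\qquad\kappa_1=V/\zeta(2).
\end{equation}

For any function $g$, M\"obius inversion gives
$g(D)=\sum_{n\mid D}\sum_{k\mid n}\mu(n/k)g(k)$. Take $D=D(v)$, let $g(k)$ be
the indicator of $H(v)\le k^6X$, and sum over primitive $v$. This gives
\begin{equation}\label{eq:sieve}
\#\{v\text{ primitive}:H(v)\le D(v)^6X\}
=\sum_{n\ge1}\sum_{k\mid n}\mu(n/k)M(k^6X;n).
\end{equation}
By \eqref{eq:M} and the divisor bound, the main terms belonging to a given $n$
have total absolute value $O(n^\epsilon\rho_n^2X^{1/d})$, and the errors total
$O(n^\epsilon\rho_n^sX^{s/(2d)})$. Both bounds are summable by
Lemma~\ref{lem:sum}, which also justifies the interchange of sums in
\eqref{eq:sieve}. Lemma~\ref{lem:family}(c) now yields
\[
\Neq^\tw_m(X)=\ceq^{\,\tw}_mX^{1/d}+O(X^{s/(2d)}),\qquad
\ceq^{\,\tw}_m:=\frac12\sum_{n\ge1}\kappa_n\sum_{k\mid n}\mu(n/k)k^{6/d},
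\]
for $X\ge1$. Taking $s$ close to $2d/e$ gives the stated error. The left side
of \eqref{eq:sieve} is at least $M(X;1)$, so $\ceq^{\,\tw}_m\ge\kappa_1/2>0$.

To pass to $N^\tw_m$, let $p\mid m$. If $m\in\{4,6,8\}$, then
$mp\in\{8,12,16,18\}$ and $d(mp)\ge e(m)$, so the estimate just proved gives
$N^\tw_{mp}(X)\ll X^{1/e(m)}$. For the other $m\in\calM$,
Theorem~\ref{thm:MK} gives $N^\tw_{mp}(X)=O(1)$. Hence
$\delta_mN^\tw_m(X)=\Neq^\tw_m(X)+O(X^{1/e(m)})$ by Lemma~\ref{lem:several}.

Finally, let $m=1$. For all $X>0$, the number of pairs of integers $(A,B)$ with
$B>0$ and $H(A,B)\le X$ is $T(X)=2^{1/3}3^{-3/2}X^{5/6}+O(X^{1/2})$. For
$X\ge1$, only $O(X^{1/3})$ pairs with $H(A,B)\le X$ are singular or have $B=0$.
Therefore
\[
\Neq^\tw_1(X)=N^\tw_1(X)=\sum_{n\ge1}\mu(n)T(X/n^6)+O(X^{1/3})
=\frac{2^{1/3}X^{5/6}}{3^{3/2}\zeta(5)}+O(X^{1/2}).\qedhere
\]
\end{proof}

\begin{remark}
For $m=5$, the formulas of Table~\ref{table} give $\beta=1$ and $d=e=6$, so no
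exponent $s$ is available. This is consistent with the additional logarithm in
the asymptotic of \cite{AHPP}.
\end{remark}

\subsection{Estimates for rational isomorphism classes}\label{sec:iso}

In this section, we sum over twists. Let $N$ denote either $\Neq_m$ or $N_m$,
and let $c^\tw$ be the corresponding constant in Theorem~\ref{thm:twist}. Put
$x:=X^{1/6}$ and $h_E:=\twht(E)^{1/6}\ge1$. By \eqref{eq:twists},
\begin{equation}\label{eq:N}
N(X)=\sum_Eg_E\,S(x/h_E),
\end{equation}
where $E$ runs over the twist classes with $r_m(E)>0$. The weight $g_E$ is
$2r_m(E)$ for $\Neq_m$ and $2$ for $N_m$, halved if $j(E)=1728$. By
Theorem~\ref{thm:twist} and Lemma~\ref{lem:family}(b), for $u\ge1$ we have
\[
W(u):=\sum_{h_E\le u}g_E=2c^\tw u^{6/d}+O(u^{6/e+\epsilon}).
\]

\begin{proof}[Proof of Theorem~\ref{thm:nolog}]
Here $d\ge12$, so $W(u)\ll u^{1/2}$, and $\sum_Eg_Eh_E^{-\sigma}$ converges for
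$\sigma>1/2$. Inserting \eqref{eq:squarefree} into \eqref{eq:N} with
$\sigma=1/2+\epsilon$ gives
\[
N(X)=\frac x{\zeta(2)}\sum_E\frac{g_E}{h_E}+O(x^{1/2+\epsilon}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Here $W(u)=\alpha u+O(u^{1/2+\epsilon})$ with $\alpha:=2c^\tw$. By partial
summation, there is a constant $\alpha_0$ such that
\[
\sum_{h_E\le y}\frac{g_E}{h_E}=\alpha\log y+\alpha_0+O(y^{-1/2+\epsilon}).
\]
Let $U(x):=\sum_Eg_E\lfloor x/h_E\rfloor$, the weighted number of pairs $(E,k)$
with $k\ge1$ and $kh_E\le x$. For $x\ge1$, put $y:=x^{2/3}$ and $z:=x^{1/3}$.
With $\gamma$ denoting Euler's constant, the hyperbola method gives
\begin{align*}
U(x)&=\sum_{h_E\le y}g_E\lfloor x/h_E\rfloor+\sum_{k\le z}W(x/k)
-\lfloor z\rfloor W(y)\\
&=x(\alpha\log y+\alpha_0)+\alpha x(\log z+\gamma)-\alpha x
+O\bigl(y+x^{1+\epsilon}y^{-1/2}\bigr)\\
&=\alpha x\log x+\alpha_1x+O(x^{2/3+\epsilon}),
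\end{align*}
where $\alpha_1:=\alpha_0+\alpha(\gamma-1)$. For $\epsilon<1/3$, the last
formula also holds when $0<x<1$, since $U(x)=0$ there. By \eqref{eq:N} and the
identity for $S$ in \S\ref{sec:analytic},
\[
N(X)=\sum_{f\ge1}\mu(f)U(x/f^2)
=\frac\alpha{\zeta(2)}x\log x
+\Bigl(\frac{\alpha_1}{\zeta(2)}-\frac{2\alpha\zeta'(2)}{\zeta(2)^2}\Bigr)x
+O(x^{2/3+\epsilon}).
\]
Substituting $x=X^{1/6}$ completes the proof.
\end{proof}

\section{Counting elliptic curves when \texorpdfstring{$X_0(m)$}{X0(m)} has
nonzero genus}\label{sec:nonzero}

In this section, we treat the levels at which only finitely many twist classes
occur.

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
For these $m$, we have $\delta_m=1$. For each prime $p\mid m$, the integer $mp$
is composite and larger than $27$, so $N^\tw_{mp}=0$ by Theorem~\ref{thm:MK}.
Lemma~\ref{lem:several} then gives $\Neq^\tw_m=N^\tw_m$. Thus $r_m(E)\le1$ for
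all $E$, and $\Neq_m=N_m$.

Formula \eqref{eq:N} holds for every $m$. By Theorem~\ref{thm:MK}, it is now a
nonempty finite sum over known twist classes. Applying Theorem~\ref{thm:WL} to
each term gives both estimates, with $c_m=\zeta(2)^{-1}\sum_Eg_E/h_E$.
\end{proof}

\end{document}
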